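# Shifted Yangians and finite W-algebras for q(N), gl(M|N) and Frobenius superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Brundan and Goodwin identified the principal finite W-algebra of $\mathfrak{gl}_{m|n}(\mathbb C)$ with a truncated shifted Yangian. We prove such an isomorphism for matrices over any Frobenius superalgebra with even form, for every Jordan type, over any infinite field of characteristic $\ne2$. We also give defining relations. For the rank one Clifford algebra this presents all finite W-algebras of the queer Lie superalgebra $\mathfrak q(N)$, solving a problem posed by Poletaeva–Serganova, Peng and Chang–Wang.

## 1. Known results and what is new

Brundan and Kleshchev [BK2] identified the finite W-algebras of $\mathfrak{gl}_N(\mathbb C)$ with truncated shifted Yangians. Brown, Brundan and Goodwin [BBG, Theorem 4.5] did the same for the principal nilpotent of $\mathfrak{gl}_{m|n}(\mathbb C)$. For the general linear and queer families, the best later results I know are these.

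- Peng [P] treated all even nilpotents of $\mathfrak{gl}_{M|N}(\mathbb C)$.
- Goodwin and Topley [GT] treated $\mathfrak{gl}_N$ in positive characteristic.
- Poletaeva and Serganova [PS1, PS2] treated $\mathfrak q(N)$ when **all Jordan blocks have equal size**. The W-algebra is then the image of Nazarov's Yangian [N] under an iterated evaluation map.
- Chang and Wang [CW] found a Drinfeld presentation of the unshifted queer Yangian.

The general queer case is stated as open in the introductions of [PS2], [P] and [CW].

Theorems A and B below depend on a Frobenius superalgebra $A$. For $A=\mathbb C$ they recover the isomorphisms of [BBG], [BK2] and [P], up to conventions. To my knowledge, the following cases are new:

1. $\mathfrak q(N)$ with an **arbitrary** nilpotent orbit, including the truncation ideal and defining relations (Corollary C). Zero shift gives the parabolic presentations of $Y(\mathfrak q_n)$ called for in [CW].
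2. $\mathfrak{gl}_{M|N}$ and $\mathfrak q(N)$, for all Jordan types, in every odd characteristic.
3. General $A$, for example the truncated current algebras $\mathfrak{gl}_{M|N}[t]/(t^d)$.

The proofs are self-contained, but they use ideas from elsewhere. Pyramids, Gauss generators and the strategy of §7.1 come from [BK1, BK2], and §5 is a version of the "baby comultiplications" of [BK2]. The slice argument in §3 follows [GG]. The resolvent (5) is related to the Lax operators of [DKV]. Twisting by the Nakayama automorphism is as in [S].

## 2. Definitions and statements

Let $\Bbbk$ be an infinite field of characteristic $\neq2$. Tensor products and commutators obey the sign rule. An *ordered supermonomial* contains each odd generator at most once.

### 2.1. The Yangian

Let $A$ be a finite-dimensional superalgebra with an even functional $\tau$ such that the form $\tau(xy)$ is nondegenerate. Its Nakayama automorphism $\psi$ is defined by $\tau(xy)=(-1)^{|x||y|}\tau(\psi(y)x)$.

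For a finite-dimensional superspace $V_0$, put $B=\operatorname{End}(V_0)\otimes A$. Extend $\tau,\psi$ to $B$ as $\operatorname{str}\otimes\tau$ and $1\otimes\psi$. Let
$$K=\bigoplus_{d\in\mathbb Z}K_d,\qquad K_d=Bz^d,\qquad zb=\psi(b)z,$$
with $z$ even.

A *matrix over* a superalgebra $\mathcal A$ is an even element of $K\otimes\mathcal A$, or a series of such elements in $z^{-1}$. Its *coefficients* are the elements of $\mathcal A$ obtained by contracting the first factor. We write $X^{(i)}$ for the component of $X$ in $K_{-i}\otimes\mathcal A$. We write $X(u)$ and $X(v)$ for the copies of $X$ in $K\otimes K\otimes\mathcal A$ that use the first and second factor $K$. Finally, $u=z\otimes1$ and $v=1\otimes z$.

Choose homogeneous dual bases of $B$, with $\tau(\beta^\vee\beta')=\delta_{\beta\beta'}$, and set
$$C_k=\sum_\beta\beta z^{-k-1}\otimes z^k\beta^\vee,\qquad \Omega=C_0,\qquad r=\sum_{k\ge0}C_k .$$
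The tensor $C=\sum\beta\otimes\beta^\vee$ is fixed by $\psi\otimes\psi$. It satisfies $b(u)C=Cb(v)$ and $Cb(u)=\psi(b)(v)C$ for $b\in B$. Hence
$$y(v)C_k=C_{k+d}\,y(u),\qquad C_k\,y(v)=y(u)C_{k+d}\qquad(y\in K_d).\tag{1}$$

The **Yangian** $Y$ is generated by the coefficients of a generic matrix $T=1+\sum_{i>0}T^{(i)}$, subject to
$$(1-r)\,T(u)T(v)=T(v)T(u)\,(1-r).\tag{2}$$
This is read in each bidegree, where all sums are finite. For $A=\Bbbk$ it is the usual super Yangian.

### 2.2. Pyramids and shifts

A *pyramid* $\pi$ consists of rows of boxes, each row having a parity. The rows are grouped into nonempty blocks $a=1,\dots,n$. Rows of block $a$ occupy the columns $\alpha_a,\dots,\omega_a$, where
$$1=\alpha_n\le\dots\le\alpha_1\le\omega_1\le\dots\le\omega_n=l.$$
Put
$$p_a=\omega_a-\alpha_a+1,\qquad s_{ab}=\max(\omega_b-\omega_a,\ \alpha_b-\alpha_a),\qquad\sigma=(s_{ab}).$$
Let $V_0$ have the rows as basis. Let $\varepsilon_a\in B$ be the projection onto block $a$, and $e_c\in B$ the projection onto the rows meeting column $c$. Write $X_{ab}=\varepsilon_aX\varepsilon_b$.

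Any matrix $1+O(z^{-1})$ factors uniquely as $FDE$, with $F$ block lower unitriangular, $D$ block diagonal and $E$ block upper unitriangular. Put $D_a=D_{aa}$, $E_a=E_{a,a+1}$ and $F_a=F_{a+1,a}$. The **$\sigma$-generators** of the matrix are the coefficients of
$$D_a^{(i)}\ (i>0),\qquad E_a^{(i)}\ (i>s_{a,a+1}),\qquad F_a^{(i)}\ (i>s_{a+1,a}).\tag{3}$$
The **shifted Yangian** $Y(\sigma)\subseteq Y$ is the subalgebra generated by the $\sigma$-generators of $T$.

### 2.3. The W-algebra

Let $V$ have the boxes as basis. Define $\mathbf B,\mathbf K,\boldsymbol\Omega$ as above, with $V$ in place of $V_0$. Let $1_c$ be the projection onto column $c$. Let $f$ move each box one step to the right, killing the last box of each row.

Let $\mathfrak g$ be $\mathbf B$ regarded as a Lie superalgebra, and put
$$\mathfrak g(j)=\bigoplus_c1_{c+j}\mathbf B1_c,\qquad\mathfrak p=\mathfrak g(\ge0),\qquad\mathfrak h=\mathfrak g(0),\qquad\mathfrak m=\mathfrak g(<0).$$
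Thus $\mathfrak m$ is strictly upper triangular with respect to the columns, and $\mathfrak h=\bigoplus_c e_cBe_c$. The functional $\chi(x)=\tau(xf)$ restricts to a character of $\mathfrak m$. Put
$$Q=U(\mathfrak g)\big/U(\mathfrak g)\{x-\chi(x):x\in\mathfrak m\}\cong U(\mathfrak p).$$
The unipotent supergroup $M=1+\mathfrak m$ acts on $Q$ by conjugation, with derivative $x\cdot q=(x-\chi(x))q$. Define
$$W_\pi=Q^M\subseteq U(\mathfrak p).$$
This is a subalgebra, and right multiplication by $W_\pi$ on $Q=U(\mathfrak p)$ commutes with $M$. In characteristic zero $W_\pi=Q^{\mathfrak m}$ is the usual finite W-algebra, in the left-handed convention of [BBG, Remark 4.7]. In positive characteristic one uses group invariants, as in [GT].

Split $\boldsymbol\Omega=\boldsymbol\Omega_{\mathfrak p}+\sum_k\eta_k\otimes m_k$ according to the second factor, with $m_k\in\mathfrak m$. Set $\rho=\sum_k\eta_km_k\in\mathbf K_{-1}$ and
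$$X_\pi=fz^{-1}+\boldsymbol\Omega_{\mathfrak p}-\rho\ \in\ \mathbf K_{-1}\otimes U(\mathfrak p).\tag{4}$$
Since $\sum\eta_k\otimes m_k$ is $\mathfrak h$-invariant, $\rho$ commutes with $\mathfrak h$. In particular $\rho=\sum_c\rho_c$ is block diagonal.

Call an even $X\in\mathbf K_{-1}\otimes\mathcal A$ *Hessenberg* if $X-fz^{-1}$ is upper triangular with respect to the columns. The matrix $X_\pi$ is Hessenberg.

Let $J:V_0\to V$ send a row to its first box. Let $I:V\to V_0$ send the last box of a row to that row and kill the other boxes. With $Z=\sum_cz^c1_c$, define
$$S[X]=IZ(1-X)^{-1}Z^{-1}J.\tag{5}$$
Put $I_a=\varepsilon_aI$ and $J_a=J\varepsilon_a$. For Hessenberg $X$,
$$I_aX^kJ_b=0\quad(k<\omega_a-\alpha_b),\qquad I_aX^kJ_b=\delta_{ab}\varepsilon_az^{-k}\quad(k=\omega_a-\alpha_b).\tag{6}$$
So $S[X]=1+O(z^{-1})$. Put $T[X]=S[X]^{-1}$ and $T_\pi=T[X_\pi]$.

It remains to define the Miura transform. Let $\Omega_c\in e_cK_{-1}e_c\otimes U(e_cBe_c)$ be the tensor $\Omega$ of $e_cBe_c$, viewed as a matrix over $U(\mathfrak h)$. Put $x_c=-\Omega_c$.

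Subtracting $\rho_c$ from $\Omega_c$ shifts its second factor by a Lie character, because $\rho_c$ commutes with $e_cBe_c$. Conjugating the first factor by $z^c$ applies $\psi^{-c}$ to the second. So there is an automorphism of $U(\mathfrak h)$ taking every $z^c(\Omega_c-\rho_c)z^{-c}$ to $\Omega_c$. The **Miura transform** $\mu:U(\mathfrak p)\to U(\mathfrak h)$ is the natural projection followed by this automorphism.

### 2.4. Results

**Theorem A.** *For every $A$ and every pyramid $\pi$:*

1. *The $\sigma$-generators of $T_\pi$ lie in $W_\pi$.*
2. *The map $\mu$ is injective on $W_\pi$, and $\mu(T_\pi)=(1+x_1)\cdots(1+x_l)$.*
3. *Sending the $\sigma$-generators of $T$ to those of $T_\pi$ gives an isomorphism*
$$Y(\sigma)\big/\big\langle\text{coefficients of }D_1^{(i)},\ i>p_1\big\rangle\ \xrightarrow{\ \sim\ }\ W_\pi .$$

To state the relations, put $\partial X=rX(v)-X(u)r$ and $\partial'X=X(v)r-rX(u)$. By (1), these have components only in bidegrees $(-i,-j)$ with $i,j\ge1$. Those components are
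$$(\partial X)^{(i,j)}=C_{i-1}X^{(i+j-1)}(v),\qquad(\partial'X)^{(i,j)}=X^{(i+j-1)}(v)\,C_{i-1}.\tag{7}$$
In Theorem B and its proof, the right side of each identity is projected to the block $\varepsilon_aK\varepsilon_b\otimes\varepsilon_{a'}K\varepsilon_{b'}$ containing the left side.

**Theorem B.** *The algebra $Y(\sigma)$ is presented by the generators (3) and the following relations. In each relation one takes the components whose left side involves only the generators (3).*

**(R1)** $[D_a(u),D_a(v)]=rD_a(u)D_a(v)-D_a(v)D_a(u)r$.

**(R2)** *The coefficients of the following pairs supercommute:*

- *$(D_a,D_b)$ and $(E_a,F_b)$ for $a\ne b$;*
- *$(D_b,E_a)$ and $(D_b,F_a)$ for $b\ne a,a+1$;*
- *$(E_a,E_b)$ and $(F_a,F_b)$ for $|a-b|>1$.*

**(R3)**
$$\begin{aligned}[D_a(u),E_a(v)]&=D_a(u)\,\partial E_a,&[E_a(u),D_{a+1}(v)]&=D_{a+1}(v)\,\partial E_a,\\ [D_a(u),F_a(v)]&=-\partial'F_a\,D_a(u),&[F_a(u),D_{a+1}(v)]&=-\partial'F_a\,D_{a+1}(v).\end{aligned}$$

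**(R4)** $[E_a(u),F_a(v)]=D_a(u)^{-1}rD_{a+1}(u)-D_{a+1}(v)\,rD_a(v)^{-1}$.

**(R5)** *Put $L^{ij}=[E_a^{(i)}(u),E_{a+1}^{(j)}(v)]$ and $\bar L^{ij}=[F_a^{(i)}(u),F_{a+1}^{(j)}(v)]$. For $w\in\varepsilon_{a+1}B\varepsilon_{a+1}$,*
$$\begin{aligned}L^{ij}w(u)&=w(v)L^{ij},&L^{i+1,j}u-vL^{i,j+1}&=vC_{i-1}E_a^{(i)}(v)E_{a+1}^{(j)}(v),\\ w(u)\bar L^{ij}&=\bar L^{ij}w(v),&u\bar L^{i+1,j}-\bar L^{i,j+1}v&=-F_{a+1}^{(j)}(v)F_a^{(i)}(v)C_{i-1}v.\end{aligned}$$

**(R6)** *For $i=s_{a,a+1}+1$ and $j=s_{a+1,a}+1$,*
$$\begin{aligned}[E_a^{(i)}(u),E_a^{(i+1)}(v)]&=E_a^{(i)}(v)C_{i-1}E_a^{(i)}(v),\\ [F_a^{(j)}(u),F_a^{(j+1)}(v)]&=-F_a^{(j)}(v)C_{j-1}F_a^{(j)}(v).\end{aligned}$$

**(R7)** *Let $\mathsf e_a$ be the span of the coefficients of $E_a^{(s_{a,a+1}+1)}$. Then*
$$[\mathsf e_a,\mathsf e_a]=0,\qquad[\mathsf e_a,[\mathsf e_a,\mathsf e_{a\pm1}]]=0,\qquad[[\mathsf e_{a-1},\mathsf e_a],[\mathsf e_a,\mathsf e_{a+1}]]=0.$$
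*The same relations hold for the coefficients of the $F_a^{(s_{a+1,a}+1)}$.*

By (7), the right sides also involve only the generators (3). So $W_\pi$ is presented by (R1)–(R7) together with $D_1^{(i)}=0$ for $i>p_1$.

## 3. Basic structure of $W_\pi$

The Kazhdan filtration $\mathcal F$ gives $\mathfrak g(j)$ degree $j+1$, and $\operatorname{gr}U(\mathfrak p)=\operatorname{Sym}(\mathfrak p)$. For $w\in\mathcal F_iU(\mathfrak p)$, let $\operatorname{lin}w\in\mathfrak g(i-1)$ be the linear part of its degree $i$ symbol. We have $[\mathcal F_i,\mathcal F_j]\subseteq\mathcal F_{i+j-1}$, and the Leibniz rule gives $\operatorname{lin}[w,w']=[\operatorname{lin}w,\operatorname{lin}w']$. Dimensions below are total dimensions.

**Lemma 1.**

(a) *The functor $N\mapsto(N\otimes Q)^M$ is exact on $M$-modules.*

(b) *If $\dim\mathfrak h$ parity-homogeneous elements of $W_\pi$ have linearly independent linear parts, their symbols freely generate the supercommutative algebra $\operatorname{gr}W_\pi$.*

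(c) *The map $\mu$ is injective on $W_\pi$.*

*Proof.* By (1), the map $\xi\mapsto(1\otimes\xi)\boldsymbol\Omega$ identifies $\mathfrak g^*$ equivariantly with $\mathbf K_{-1}$. It sends $\chi$ to $fz^{-1}$. Hence $\operatorname{gr}Q=\Bbbk[\mathcal X]$, where $\mathcal X=(f+\mathfrak g(\le0))z^{-1}$ and $M$ acts by conjugation.

We claim that $x\mapsto[x,fz^{-1}]$ is injective on $\mathfrak m$. Suppose $0\ne x\in\mathfrak g(-j)$, with $j>0$, and $xf=f\psi^{-1}(x)$. Then $x$ is determined by its values on first boxes. So it has a nonzero entry from the first box of a row in some block $a$ to a box of some block $b$ in column $\alpha_a-j$. Thus $\alpha_b<\alpha_a$, and therefore $\omega_b\ge\omega_a$. The operator $f^{p_a}$ kills the first of these boxes, so it must kill the second. This says $\omega_a+1-j>\omega_b$, a contradiction.

Choose a graded complement $\mathfrak s$ to $[\mathfrak m,fz^{-1}]$ in $\mathfrak g(\le0)z^{-1}$, and put $\mathcal S=fz^{-1}+\mathfrak s$. Then $\dim\mathfrak s=\dim\mathfrak h$. Give the coordinates on $\mathfrak g(-j)\subseteq\mathfrak m$ degree $j$. Pullback along the action $M\times\mathcal S\to\mathcal X$ is a graded map between free supercommutative algebras on generators of positive degree. It is bijective on indecomposables, so it is an isomorphism.

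Lift the restriction map $\Bbbk[\mathcal X]\to\Bbbk[\mathcal S]$ to an even filtered linear map $\lambda:Q\to\Bbbk[\mathcal S]$. The coaction followed by $\lambda\otimes1$ is a filtered comodule map
$$Q\to\Bbbk[\mathcal S]\otimes\Bbbk[M].$$
Its associated graded map is bijective by the previous paragraph, so it is bijective too. Thus $Q$ is cofree, which proves (a). It also follows that $\operatorname{gr}W_\pi=\Bbbk[\mathcal X]^M\cong\Bbbk[\mathcal S]$. The symbols in (b) give a basis of the indecomposables of this algebra, which proves (b).

For (c), it suffices to show that an invariant function vanishing on $(f+\mathfrak h)z^{-1}$ is zero. Take $y=\sum t_c1_c$ with $t_c\in\Bbbk$. The differential of $M\times(f+\mathfrak h)z^{-1}\to\mathcal X$ at $(1,(f+y)z^{-1})$ is
$$(x,h)\mapsto\big(x(f+y)-(f+y)\psi^{-1}(x)+h\big)z^{-1}.$$
It is triangular for the grading. Its diagonal parts are the identity on $\mathfrak h$ and $t_{c'}-t_c\psi^{-1}$ on $1_c\mathbf B1_{c'}$ for $c<c'$. These are invertible for generic $t_c$. Pullback is then an isomorphism of completed local rings, so it is injective on $\Bbbk[\mathcal X]$. An invariant function as above has zero pullback, so it is zero. ∎

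**Lemma 2.** $\mu(T_\pi)=(1+x_1)\cdots(1+x_l)$.

*Proof.* We have $\mu(Z(1-X_\pi)Z^{-1})=1-f+\operatorname{diag}(x_1,\dots,x_l)$. Apply the inverse of this matrix to $J$, and let $\xi_c$ be the component of the result in column $c$. Then
$$(1+x_c)\xi_c=f\xi_{c-1}+1_cJ.$$
Identify column $c$ with $e_cV_0$. By induction, $\xi_c=e_c(1+x_c)^{-1}\cdots(1+x_1)^{-1}$. Here we use that $1+x_c$ acts as the identity on rows not meeting column $c$. For the same reason, applying $I$ gives $(1+x_l)^{-1}\cdots(1+x_1)^{-1}$. ∎

This proves Theorem A(2).

## 4. Invariance

**Lemma 3.** *Let $X$ be Hessenberg over any superalgebra $\mathcal A$. Let $G\in\mathbf B\otimes\mathcal A$ be even and upper unitriangular with respect to the columns. Then $T[X]$ and $T[G^{-1}XG]$ have the same $\sigma$-generators.*

*Proof.* The matrix $GJ_a-J_a$ is supported in columns $<\alpha_a$. The boxes in these columns are the images of the maps $f^kJ_b$ with $b>a$ and $0\le k<\alpha_a-\alpha_b$. Also $X^kJ_bz^k$ equals $f^kJ_b$ plus terms in earlier columns. By triangularity,
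$$GJ_a=J_a+\sum_{b>a}\ \sum_{0\le k<\alpha_a-\alpha_b}X^kJ_b\,\gamma^k_{ba},\qquad\gamma^k_{ba}\in\varepsilon_bK_k\varepsilon_a\otimes\mathcal A.$$
In the same way,
$$I_aG^{-1}=I_a+\sum_{b>a}\ \sum_{0\le k<\omega_b-\omega_a}\gamma^k_{ab}\,I_bX^k,\qquad\gamma^k_{ab}\in\varepsilon_aK_k\varepsilon_b\otimes\mathcal A.$$

Substitute these into $I_aG^{-1}(1-X)^{-1}GJ_{a'}$. Each term contains a factor $I_bX^{k+k'}(1-X)^{-1}J_{b'}$ with
$$k+k'\le(\omega_b-\omega_a)+(\alpha_{a'}-\alpha_{b'})\le\omega_b-\alpha_{b'}.$$
By (6), this factor equals $I_b(1-X)^{-1}J_{b'}$. Therefore
$$S[G^{-1}XG]=\Lambda^+S[X]\Lambda^-,$$
where $\Lambda^+$ is upper unitriangular, $\Lambda^-$ is lower unitriangular, and for $a<b$
$$\Lambda^+_{ab}=\sum_kz^{\omega_a}\gamma^k_{ab}z^{-\omega_b},\qquad\Lambda^-_{ba}=\sum_kz^{\alpha_b}\gamma_{ba}^kz^{-\alpha_a}.$$
So the Gauss factors $F,D,E$ of $T[X]$ are replaced by $(\Lambda^-)^{-1}F$, $D$ and $E(\Lambda^+)^{-1}$. The series $E_a$ changes by $-\Lambda^+_{a,a+1}$, which has components only in degrees $-1,\dots,-s_{a,a+1}$. Likewise $F_a$ changes only in degrees $-1,\dots,-s_{a+1,a}$. ∎

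*Proof of Theorem A(1).* Let $M$ act on $\mathbf K$ by left multiplication, and put $\mathcal H=(\mathbf K\otimes Q)^M$. This is a right $\mathbf K\otimes W_\pi$-module. Left multiplication by $\boldsymbol\Omega\in\mathbf K\otimes U(\mathfrak g)$ preserves $\mathcal H$, because $\boldsymbol\Omega$ is invariant.

For $\xi\in\mathcal H$ and $x\in\mathfrak m$ we have $(1\otimes x)\xi=(\chi(x)-x\otimes1)\xi$. Hence
$$\Big(\sum_k\eta_k\otimes m_k\Big)\xi=(fz^{-1}-\rho)\xi .$$
So $\boldsymbol\Omega$ acts on $\mathcal H\subseteq\mathbf K\otimes U(\mathfrak p)$ as left multiplication by $X_\pi$.

The $M$-module $1_{\le c}\mathbf B1_c$ has the trivial quotient $1_c\mathbf B1_c$. By Lemma 1(a), $1_c\otimes1$ lifts to an even invariant $G_c\in1_{\le c}\mathbf B1_c\otimes Q$. The sum $G=\sum G_c\in\mathcal H$ is upper unitriangular.

If $\xi\in\mathcal H$ and $c$ is maximal with $1_c\xi\ne0$, then $1_c\xi$ has coefficients in $W_\pi$. Subtracting $G1_c\xi$ and repeating shows that $\mathcal H=G(\mathbf K\otimes W_\pi)$.

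Since $X_\pi G\in\mathcal H$, the matrix $G^{-1}X_\pi G$ has coefficients in $W_\pi$. So does $T[G^{-1}X_\pi G]$. Now apply Lemma 3. ∎

## 5. The homomorphism

By (1),
$$C_kT^{(i)}(u)T^{(j)}(v)=T^{(i)}(v)T^{(j)}(u)C_{k+i-j}.\tag{8}$$
It follows that the components of (2) of nonnegative degree in $v$ hold identically. The remaining components say, for $i,j\ge1$,
$$[T^{(i)}(u),T^{(j)}(v)]=\sum_{k=0}^{i-1}\Big(C_kT^{(i-1-k)}(u)T^{(j+k)}(v)-T^{(j+k)}(v)T^{(i-1-k)}(u)C_k\Big).\tag{9}$$
Identity (1) also gives, in $K^{\otimes3}$,
$$[C_i^{13},C_j^{23}]=-[C_i^{12},C_{i+j}^{23}].\tag{10}$$

The matrix $1-\Omega$ over $U(B)$ satisfies (9). Indeed, the case $(i,j)=(1,1)$ is (10), the case $(2,1)$ is (8), and in all other cases every term vanishes. A product of solutions of (2) with mutually supercommuting coefficients is again a solution. Writing $\mathcal E_c$ for $-\Omega$ over the $c$-th tensor factor, we get a homomorphism
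$$Y\to U(B)^{\otimes l},\qquad T\mapsto(1+\mathcal E_1)\cdots(1+\mathcal E_l).\tag{11}$$
Note that $x_c=e_c\mathcal E_ce_c$.

**Lemma 4.** *There is a homomorphism $\kappa_\pi:Y(\sigma)\to U(\mathfrak h)$ sending the $\sigma$-generators of $T$ to those of $(1+x_1)\cdots(1+x_l)$.*

*Proof.* We first treat the columns $c>\omega_1$. Let $\mathcal A=U(B)^{\otimes l}$. Let $\mathcal A_0$ be the subalgebra obtained by replacing the factor $c$ by $U(e_cBe_c)$ for each $c>\omega_1$. Let $\mathcal I$ be the right ideal generated by the subspaces $(1-e_c)B$ in these factors.

Each $(1-e_c)B$ is a Lie subalgebra that is normalized by $e_cBe_c$ and meets it trivially. By the PBW theorem, $\mathcal A_0\oplus\mathcal I$ is a subalgebra in which $\mathcal I$ is a two-sided ideal. Modulo $\mathcal I$ we have the rule
$$x\equiv x_0\in\mathcal A_0,\quad y\equiv y'\quad\Longrightarrow\quad xy\equiv x_0y'.\tag{12}$$

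The coefficients of $\mathcal E_c(1-e_c)$ lie in $(1-e_c)B$, and different tensor factors supercommute. So, modulo $\mathcal I$, we may replace $1+\mathcal E_c$ in (11), for $c>\omega_1$, by
$$1+\mathcal E_ce_c=(1+x_c)(1+y_c),\qquad y_c=(1-e_c)\mathcal E_ce_c.$$
Since $x_{c'}y_c=0$ for $c'\ge c$, the image of $T$ is congruent to $T^0H$, where
$$T^0=\prod_{c\le\omega_1}(1+\mathcal E_c)\prod_{c>\omega_1}(1+x_c),\qquad H=\prod_{c>\omega_1}\Big(1+y_c\prod_{c'>c}(1+x_{c'})\Big).$$

The matrix $H$ is block upper unitriangular. Only the $s_{a,a+1}$ columns with $\omega_a<c\le\omega_{a+1}$ contribute to $H_{a,a+1}$. Hence $H_{a,a+1}^{(i)}=0$ for $i>s_{a,a+1}$.

Write $T^0=F^0D^0E^0$; these factors are over $\mathcal A_0$. Gauss factors are determined by the recursion
$$D_aE_{ab}=T_{ab}-\sum_{g<a}F_{ag}D_gE_{gb},\qquad F_{ba}D_a=T_{ba}-\sum_{g<a}F_{bg}D_gE_{ga}\qquad(b\ge a).$$
By (12) and induction on $a$, the images of $F,D,E$ are congruent to $F^0,D^0,E^0H$. So the images of the $\sigma$-generators of $T$ are congruent to those of $T^0$. Thus (11) maps $Y(\sigma)$ into $\mathcal A_0\oplus\mathcal I$, and we compose with the projection to $\mathcal A_0$.

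For the columns $c<\alpha_1$, repeat the argument inside $\mathcal A_0$ with left and right exchanged. Use the left ideal generated by the $B(1-e_c)$, and $y_c=e_c\mathcal E_c(1-e_c)$. Then $T^0\equiv H'\prod_{c=1}^l(1+x_c)$, where
$$H'=\prod_{c<\alpha_1}\Big(1+\prod_{c'<c}(1+x_{c'})\,y_c\Big).$$
This matrix is lower unitriangular, and $(H')^{(i)}_{a+1,a}=0$ for $i>s_{a+1,a}$. The conclusion follows as before. ∎

By Theorem A(1) and A(2), the image of $\kappa_\pi$ lies in $\mu(W_\pi)$. We obtain a homomorphism
$$\Phi_\pi=\mu^{-1}\kappa_\pi:Y(\sigma)\to W_\pi$$
sending the $\sigma$-generators of $T$ to those of $T_\pi$.

## 6. Bases and the kernel

Filter $Y$ by giving the coefficients of $T^{(i)}$ degree $i$. Denote this filtration by $\mathcal F$ too. Define a linear map $t:K_{\ge0}\to Y$ by $T^{(i)}=-(1\otimes t)C_{i-1}$. Thus the coefficients of $T_{ab}^{(d+1)}$ are indexed by $\varepsilon_bK_d\varepsilon_a$.

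Since $s_{ab}+s_{bg}\ge s_{ag}$, the space
$$\mathfrak a=\bigoplus_{a,b}\varepsilon_bK_{\ge s_{ab}}\varepsilon_a$$
is a subalgebra of $K$. Fix the basis $\mathcal B$ of $\mathfrak a$ formed by products of a matrix unit, an element of a homogeneous basis of $A$, and a power of $z$.

For $y\in\mathcal B\cap\varepsilon_bK_d\varepsilon_a$, define $\hat y\in Y(\sigma)\cap\mathcal F_{d+1}Y$ as follows.

- If $|a-b|\le1$, define $\hat y$ like $t(y)$, using the corresponding block of $D$, $E$ or $F$ in place of $T_{ab}$.
- Otherwise, fix a factorization $y=y_1\cdots y_{|a-b|}$ into homogeneous elements of $\mathfrak a$ lying in blocks adjacent to the diagonal. Then $y=[y_1,[y_2,\dots]]$. Put $\hat y=[\hat y_1,[\hat y_2,\dots]]$.

We extend $y\mapsto\hat y$ linearly. In the first case, $\hat y-t(y)$ is a sum of products of at least two coefficients of $T$, of total degree $d+1$.

For $w\in B$, let $w_{c',c}\in1_{c'}\mathbf B1_c$ be the copy of $e_{c'}we_c$. Define $\theta:\mathfrak a\to\mathfrak p$ by
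$$\theta(y)=\sum_c(z^{-c-d}yz^c)_{c+d,\,c}\qquad(y\in K_d).$$
This is a homomorphism of associative algebras. Indeed, suppose $d\ge s_{ab}$, $d'\ge s_{bg}$, $c\ge\alpha_a$ and $c+d+d'\le\omega_g$. Then $\alpha_b\le c+d\le\omega_b$, so no term is lost in a product.

On $\varepsilon_bK_d\varepsilon_a$, the map $\theta$ is injective for $s_{ab}\le d\le\omega_b-\alpha_a$, as the term $c=\alpha_a$ shows. It is zero for larger $d$. Let $\mathcal B_\pi\subset\mathcal B$ consist of the elements in the first range. That range contains $p_{\min(a,b)}$ values of $d$, so $|\mathcal B_\pi|=\dim\mathfrak h$.

**Lemma 5.** *The symbols of the $\Phi_\pi(\hat y)$, $y\in\mathcal B_\pi$, freely generate $\operatorname{gr}W_\pi$. In particular, $\Phi_\pi$ is surjective.*

*Proof.* We have $S[X_\pi]^{(d+1)}_{ab}=z^{\omega_a}I_aX_\pi^kJ_bz^{-\alpha_b}$ with $k=\omega_a-\alpha_b+d+1$. Expand this as a sum over paths through the columns. A factor $fz^{-1}$ moves by $+1$, a factor $\rho$ by $0$, and a factor with coefficients in $\mathfrak g(j)$ by $-j$. So all coefficients lie in $\mathcal F_{d+1}$.

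The linear part comes from paths with one factor in $\mathfrak g(d)$ and all other factors equal to $fz^{-1}$. Since $u^c\Omega u^{-c-d}=v^{-c-d}C_dv^c$, for $d\ge s_{ab}$ it is the $(a,b)$ block of $(1\otimes\theta)C_d$.

Inverting the matrix negates linear parts, and passing to Gauss factors preserves them. Hence $\operatorname{lin}\Phi_\pi(\hat y)=\theta(y)$ when $|a-b|\le1$. Both $\operatorname{lin}$ and $\theta$ respect brackets, so this holds for all $y\in\mathcal B$. Apply Lemma 1(b). ∎

**Lemma 6.** *The algebra $\operatorname{gr}Y$ is free supercommutative on $t(K_{\ge0})\cong K_{\geq 0}$. Its subalgebra $\operatorname{gr}Y(\sigma)$ is freely generated by the symbols of the $\hat y$, $y\in\mathcal B$. So the ordered supermonomials in the $\hat y$ form a basis of $Y(\sigma)$.*

*Proof.* By (9), $\operatorname{gr}Y$ is supercommutative. Apply Lemma 5 to the rectangle $\square$ with the same rows, a single block and $p$ columns. It shows that the symbols of the $t(y)$, for $y$ in a basis of $K_0\oplus\dots\oplus K_{p-1}$, are algebraically independent. It also shows that $\kappa_\square$ is injective on $\mathcal F_pY$. As $p$ is arbitrary, the first claim follows.

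We can now define $\operatorname{lin}:\mathcal F_iY\to K_{i-1}$ as before. The linear part of the right side of (9) is $[C_{i-1},T^{(i+j-1)}(v)]$. By (10), $\operatorname{lin}$ therefore respects brackets. Hence $\operatorname{lin}\hat y=y$, and the symbols of the $\hat y$ are algebraically independent.

It remains to prove spanning. Fix $i$ and choose a pyramid $\pi'$ with the same rows and the same $\sigma$, but with $p\ge i$ full columns. Applying the counit in the other columns turns $\kappa_{\pi'}$ into the restriction of $\kappa_\square$. So $\Phi_{\pi'}$ is injective on $Y(\sigma)\cap\mathcal F_iY$.

A product of elements $\hat y$ of total degree $\le i$ maps into $\mathcal F_iW_{\pi'}$. By Lemma 5, it has the same image as a combination of ordered supermonomials of degree $\le i$. By injectivity, it equals that combination. ∎

*Proof of Theorem A(3).* Let $\mathcal J$ be the ideal in the statement. We have $D_1=T_{11}$, and $\varepsilon_1x_c=x_c\varepsilon_1=0$ for $c\notin[\alpha_1,\omega_1]$. So $\kappa_\pi(D_1^{(i)})=0$ for $i>p_1$, and $\mathcal J\subseteq\ker\Phi_\pi$.

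The linear parts of elements of $\mathcal J$ span a Lie ideal $\mathfrak j\subseteq\mathfrak a$ containing $\varepsilon_1K_{\ge p_1}\varepsilon_1$. Bracket with $\varepsilon_bK_{\ge s_{1b}}\varepsilon_1$ if $b>1$, and then with $\varepsilon_1K_{\ge s_{a1}}\varepsilon_a$ if $a>1$. When $a=b$, the extra term of the second bracket already lies in $\varepsilon_1K_{\ge p_1}\varepsilon_1$. We find that $\mathfrak j$ contains $\varepsilon_bK_d\varepsilon_a$ whenever
$$d\ge s_{a1}+p_1+s_{1b}=\omega_b-\alpha_a+1.$$
Thus $\mathfrak j$ contains $\mathcal B\setminus\mathcal B_\pi$.

By Lemma 6, for $y\in\mathcal B\setminus\mathcal B_\pi$ the symbol of $\hat y$ in $\operatorname{gr}(Y(\sigma)/\mathcal J)$ is a polynomial in generators of smaller degree. So $Y(\sigma)/\mathcal J$ is spanned by the ordered supermonomials in the $\hat y$ with $y\in\mathcal B_\pi$. By Lemma 5, these map to a basis of $W_\pi$. ∎

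## 7. Proof of Theorem B

### 7.1. Relations (R1)–(R5) hold

Put $S=T^{-1}$. Multiplying (2) by $S(v)$ on both sides and taking blocks gives
$$[T_{ab}(u),S_{a'b'}(v)]=\delta_{ba'}\sum_gT_{ag}(u)\,r\,S_{gb'}(v)-\delta_{ab'}\sum_gS_{a'g}(v)\,r\,T_{gb}(u).\tag{13}$$

If $e$ is a sum of block idempotents, then $e(u)e(v)$ commutes with $r$. Hence $eTe$ and $(eSe)^{-1}$ satisfy (2) for $eBe$. Take $e=\varepsilon_{\le a}$ in the first case and $e=\varepsilon_{>a}$ in the second. Each of the two matrices has Gauss factors $eFe$, $eDe$, $eEe$, and their coefficients supercommute with each other by (13).

Iterating, the Gauss factors restricted to any interval of blocks come from a solution of (2). This gives (R1). It also gives (R2), except for the pairs $(E_a,F_{a\pm1})$. The remaining relations reduce to $n=2$ or $n=3$.

For $n=2$, write $E,F$ for $E_1,F_1$. Then
$$T=\begin{pmatrix}D_1&D_1E\\FD_1&D_2+FD_1E\end{pmatrix},\qquad S=\begin{pmatrix}D_1^{-1}+ED_2^{-1}F&-ED_2^{-1}\\-D_2^{-1}F&D_2^{-1}\end{pmatrix}.$$
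Apply (13) to $(T_{11},S_{12})$, $(T_{12},S_{22})$, $(T_{11},S_{21})$ and $(T_{21},S_{22})$. Cancelling invertible factors gives the four relations (R3), in that order.

For $(T_{12},S_{21})$, the right side of (13) is
$$D_1(u)rD_1(v)^{-1}-D_2(v)^{-1}rD_2(u)+\Xi,$$
where
$$\Xi=D_1(u)\,\partial E\,D_2(v)^{-1}F(v)+D_2(v)^{-1}\,\partial'F\,D_1(u)E(u).$$
By (R3), the left side is $-D_1(u)D_2(v)^{-1}[E(u),F(v)]+\Xi$. This proves (R4).

By (13), $T_{12}(u)$ commutes with $S_{12}(v)$, and $T_{21}(u)$ commutes with $S_{21}(v)$. Using (R3), these facts become
$$\begin{aligned}E(u)E(v)&=(E(v)-\partial E)(E(u)+\partial E),\\ F(v)F(u)&=(F(u)+\partial'F)(F(v)-\partial'F).\end{aligned}\tag{14}$$
We use these in §7.2.

Now let $n=3$. By (13), $T_{11}(u),T_{12}(u)$ commute with $S_{33}(v),S_{32}(v)$, and $T_{11}(u),T_{21}(u)$ commute with $S_{33}(v),S_{23}(v)$. This completes (R2).

Next, $S_{13}=(E_1E_2-E_{13})D_3^{-1}$ and $S_{31}=D_3^{-1}(F_2F_1-F_{31})$. Applying (13) to $(T_{12},S_{23})$ and $(T_{21},S_{32})$ gives
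$$\begin{aligned}[E_1(u),E_2(v)]&=\partial E_{13}-\partial E_1\,E_2(v),\\ [F_1(u),F_2(v)]&=F_2(v)\,\partial'F_1-\partial'F_{31}.\end{aligned}$$
The relations in (R5) involving $w$ now follow from (1). The other two follow from (7), using $C_iu=vC_{i-1}$ and $uC_i=C_{i-1}v$. In each of them the $E_{13}$ or $F_{31}$ terms cancel, and so do all but one of the quadratic terms.

### 7.2. Relations (R6) and (R7) hold

Relation (2) is homogeneous for the $\mathbb Z^n$-grading in which the coefficients of $T_{ab}$ have weight $\delta_a-\delta_b$. Define linear forms by $\varphi^+(\delta_a)=-\omega_a$ and $\varphi^-(\delta_a)=-\alpha_a$. Then $\varphi^\pm(\delta_a-\delta_b)\le s_{ab}$. So a product of $k$ elements $\hat y$ of total weight $\nu$ has degree at least $\varphi^\pm(\nu)+k$. Lemma 6 gives the following.

$(*)$ *If $\nu$ is neither $0$ nor of the form $\delta_a-\delta_b$, then $Y(\sigma)\cap\mathcal F_{\varphi^\pm(\nu)+1}Y$ contains no nonzero element of weight $\nu$.*

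The space $\mathsf e_a$ has weight $\nu=\delta_a-\delta_{a+1}$ and degree $\varphi^+(\nu)+1$. The bound "degree $\le\varphi^+(\text{weight})+1$" is preserved by commutators. So $(*)$ gives (R7) for $E$. For $F$, use $\varphi^-$.

For (R6), write $E=E_a$ and take bidegree $(-i,-i-1)$ in (14). Work modulo $\mathcal F_{2i-1}Y$. The term $\partial E\,\partial E$ drops out, and coefficients in the other products on the right may be supercommuted. By (7) and (1),
$$\begin{aligned}[E^{(i)}(u),E^{(i+1)}(v)]&\equiv\sum_{k=1}^{i}E^{(k)}(v)C_{i-1}E^{(2i-k)}(v)-\sum_{k=1}^{i-1}C_{i-k-1}E^{(k)}(u)E^{(2i-k)}(v)\\&=E^{(i)}(v)C_{i-1}E^{(i)}(v).\end{aligned}$$
For $i=s_{a,a+1}+1$, the difference of the two ends has coefficients in $Y(\sigma)$. They have weight $\nu=2(\delta_a-\delta_{a+1})$ and degree at most $2i-1=\varphi^+(\nu)+1$. So they vanish by $(*)$.

For $F=F_a$, (14) similarly gives, modulo $\mathcal F_{2j-1}Y$,
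$$[F^{(j)}(u),F^{(j+1)}(v)]\equiv\Big(\sum_{k=1}^{j-1}-\sum_{k=1}^{j}\Big)F^{(2j-k)}(v)C_{j-1}F^{(k)}(v).$$
We conclude by $(*)$ with $\varphi^-$.

### 7.3. The relations suffice

Let $\tilde Y$ be the algebra defined by (R1)–(R7). It surjects onto $Y(\sigma)$. Define $\hat y\in\tilde Y$ by the formulas of §6. By Lemma 6, it suffices to show that the ordered supermonomials in the $\hat y$ span $\tilde Y$.

Filter $\tilde Y$ by giving generators with superscript $(i)$ degree $i-1$. Put
$$\mathfrak l_a=\varepsilon_a\mathfrak a\varepsilon_a,\qquad\mathfrak n_a=\varepsilon_{a+1}\mathfrak a\varepsilon_a,\qquad\mathfrak n_a'=\varepsilon_a\mathfrak a\varepsilon_{a+1}.$$
For $y$ of $z$-degree $d$ in one of these spaces, let $\bar y\in\operatorname{gr}\tilde Y$ be the degree $d$ symbol of $\hat y$.

The nonlinear terms on the right sides of the relations vanish in $\operatorname{gr}\tilde Y$. So (R1)–(R4) give
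$$[\bar y,\bar y']=\overline{[y,y']},$$
unless $y,y'$ both lie in $\bigoplus\mathfrak n_a$ or both lie in $\bigoplus\mathfrak n'_a$. Here the linear terms are identified by applying $\operatorname{lin}$ in $Y$.

Consequently, the Lie superalgebra generated by all the $\bar y$ is $\mathfrak L^-+\sum\bar{\mathfrak l}_a+\mathfrak L^+$. Here $\mathfrak L^+$ is generated by the spaces $N_a=\bar{\mathfrak n}_a$, and $\mathfrak L^-$ by the spaces $\overline{\mathfrak n'_a}$. We show that $\mathfrak L^+$ is spanned by symbols of elements $\hat y$. The proof for $\mathfrak L^-$ is the same with left and right exchanged.

By (R2), $[N_a,N_b]=0$ for $|a-b|>1$. By (1), the leading terms of (R5) say
$$[\overline{y'w},\bar y]=[\bar y',\overline{wy}]\qquad(y\in\mathfrak n_a,\ y'\in\mathfrak n_{a+1})\tag{15}$$
for $w\in\varepsilon_{a+1}B\varepsilon_{a+1}$ and for $w=z\varepsilon_{a+1}$. Hence (15) holds for all $w\in\mathfrak l_{a+1}$.

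For $a<b$, let $N_{ab}$ be the span of the brackets $[\bar y_{b-1},[\dots,[\bar y_{a+1},\bar y_a]]]$ with $y_g\in\mathfrak n_g$. Distant factors commute, so such a bracket does not depend on how it is parenthesized. By (15), it therefore factors through
$$\mathfrak n_{b-1}\otimes_{\mathfrak l_{b-1}}\cdots\otimes_{\mathfrak l_{a+1}}\mathfrak n_a\ \cong\ \varepsilon_b\mathfrak a\varepsilon_a .$$
This isomorphism is multiplication of rectangular matrices over $A[z;\psi]$. So $N_{ab}$ is spanned by symbols of elements $\hat y$.

It remains to show that $\sum N_{ab}$ is stable under each $\operatorname{ad}N_g$. We first extend (R7) to all degrees.

*(i) $[N_a,N_a]=0$.* Let $z_1,z_2$ act on $\mathfrak n_a\otimes\mathfrak n_a$ by left multiplication by $z$ in the two factors. Applying $\operatorname{ad}\overline{z^k\varepsilon_{a+1}}$ shows that the kernel of $y\otimes y'\mapsto[\bar y,\bar y']$ is stable under $z_1^k+z_2^k$. As $2$ is invertible, it is stable under all symmetric polynomials in $z_1,z_2$.

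By (R7) and (R6), the kernel contains the lowest-degree tensors and their multiples by $z_2$. Since $1$ and $z_2$ generate $\Bbbk[z_1,z_2]$ over the symmetric polynomials, the kernel is everything.

*(ii) $[N_a,[N_a,N_{a\pm1}]]=0$.* By (i), the bracket is supersymmetric in its two arguments from $\mathfrak n_a$. So (15) lets us put both of them in lowest degree, moving the powers of $z$ to the third argument. If the third argument is also in lowest degree, the bracket vanishes by (R7). Its degree can then be raised by applying $\operatorname{ad}\bar{\mathfrak l}_{a+2}$ or $\operatorname{ad}\bar{\mathfrak l}_{a-1}$, respectively, both of which kill $N_a$.

*(iii) $[N_a,N_{a-1,a+2}]=0$.* By (ii), this bracket equals $[N_{a-1,a+1},N_{a,a+2}]$, which vanishes in lowest degree by (R7). The space $N_{a-1,a+1}$ is generated from its lowest degree by $\operatorname{ad}\bar{\mathfrak l}_{a-1}$, which kills $N_{a,a+2}$. The space $N_{a,a+2}$ is generated from its lowest degree by $\operatorname{ad}\bar{\mathfrak l}_{a+2}$, which kills $N_{a-1,a+1}$. So the bracket vanishes in all degrees.

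Now consider $[N_g,N_{ab}]$. It lies in $N_{a-1,b}$ if $g=a-1$, and in $N_{a,b+1}$ if $g=b$. It is zero if $g<a-1$ or $g>b$. If $a\le g<b$, group together those factors of $N_{ab}$ whose indices lie in $\{g-1,g,g+1\}$. The space $N_g$ commutes with this group by (i), (ii) or (iii), and with the other factors by (R2).

Hence $\mathfrak L^+=\sum N_{ab}$. The algebra $\operatorname{gr}\tilde Y$ is thus generated by a Lie superalgebra spanned by symbols of the $\hat y$. So the ordered supermonomials in the $\hat y$ span $\tilde Y$. ∎

## 8. The queer Lie superalgebra

Take $A=\Bbbk\oplus\Bbbk\gamma$, with $\gamma$ odd, $\gamma^2=1$, $\tau(1)=1$ and $\tau(\gamma)=0$. Then $\psi(\gamma)=-\gamma$. If $\pi$ has $N$ boxes and all rows are even, then $\mathfrak g=\mathfrak q(N)$. The functional $\chi$ is even and nilpotent, and its Jordan type is given by the row lengths.

The injectivity claim in the proof of Lemma 1 shows that $\mathfrak g^\chi\subseteq\mathfrak p$. So our grading, doubled, is an even good grading for $\chi$. Over $\mathbb C$, the finite W-algebra $W_\chi$ is independent of the good grading up to isomorphism [Z]. Hence $W_\pi\cong W_\chi$.

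To identify $Y$, realize $A[z^{\pm1};\psi]$ inside $\operatorname{End}(\Bbbk^{1|1})[w^{\pm1}]$ by
$$\gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad z=w\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
For $n$ rows, $T$ becomes an $n|n$ matrix with $t_{ij}(-w)=t_{-i,-j}(w)$. With matrix units $\mathsf E_{ij}$, put
$$P=\sum(-1)^{|j|}\mathsf E_{ij}\otimes\mathsf E_{ji},\qquad P'=\sum(-1)^{|j|}\mathsf E_{ij}\otimes\mathsf E_{-j,-i}.$$
Substitution gives $C_k=(P+(-1)^kP')\,w_1^{-k-1}w_2^k$. Thus
$$1-r=1-\frac P{w_1-w_2}-\frac{P'}{w_1+w_2}.$$
This is Nazarov's $R$-matrix, so $Y=Y(\mathfrak q_n)$ as defined in [N] and recalled in [CW, §2].

With one row in each block, the coefficients of $D_a,E_a,F_a$ are the Drinfeld generators $h_a,\bar h_a,e_a,\bar e_a,f_a,\bar f_a$ of [CW]. Applying Theorems A and B to the left-justified pyramid gives the following.

**Corollary C.** *Let $\chi$ be any even nilpotent functional on $\mathfrak q(N)$ over $\mathbb C$, of Jordan type $p_1\le\dots\le p_n$. Let $Y(\sigma)\subseteq Y(\mathfrak q_n)$ be generated by*
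$$h_a^{(i)},\ \bar h_a^{(i)},\ f_a^{(i)},\ \bar f_a^{(i)}\quad(i>0),\qquad e_a^{(i)},\ \bar e_a^{(i)}\quad(i>p_{a+1}-p_a).$$
*Then*
$$W_\chi\ \cong\ Y(\sigma)\big/\big\langle h_1^{(i)},\bar h_1^{(i)}:i>p_1\big\rangle .$$
*A complete set of defining relations for $W_\chi$ is (R1)–(R7) together with $h_1^{(i)}=\bar h_1^{(i)}=0$ for $i>p_1$.*
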